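# Exact Transmission Fluctuations in a Disordered Multi-Mode Waveguide with Absorption or Amplification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the joint distribution of the transmission eigenvalues of a long disordered waveguide containing an absorbing or amplifying medium. Their logarithms are asymptotically Gaussian. The full covariance matrix, at equal or different frequencies, is obtained for any number of modes $N$ and any strength of the loss or gain, with or without time-reversal symmetry. In particular, the variance of the logarithm of the transmittance is a combination of rational functions and two exponential integrals. The method is to enlarge the Fokker-Planck equation by the Gram matrix of the waves, after which its stationary solution has the Gibbs form. The exact localization length follows as a by-product.

## I. INTRODUCTION

The transmittance $T$ of a long disordered waveguide has a log-normal distribution. Without gain or loss this distribution is fixed by the localization length $\xi$ alone: $\langle\ln T\rangle=-L/\xi$ and ${\rm var}\ln T=2L/\xi$ at length $L$ [1,2]. Absorption or amplification breaks the relation between mean and variance, so that both have to be computed. For a single mode both are known [3–5].

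Misirpashaev, Paasschens, and Beenakker [6] extended the isotropic model of Ref. [1] to $N$ modes with loss or gain. Its parameters are the mean free path $l$, the ratio $|\gamma|$ of $l$ to the ballistic absorption or amplification length, and the symmetry index $\beta=1$ (2) for unbroken (broken) time-reversal symmetry. They found that the transmission eigenvalues become coupled to eigenvectors, which prevented a solution. They obtained $\xi$ in two limits, proposed the interpolation

$$\frac l\xi\approx\frac{2}{\beta N+2-\beta}+\sqrt{|\gamma|(2+|\gamma|)},\tag{1.1}$$

and computed the variance for $N=1$ only. Brouwer [7] then found the distribution of $T$ in the regime $N^{-2}\ll|\gamma|\ll1$.

Exact results have recently appeared for a related model, the multichannel Schrödinger equation with a white-noise potential. Fyodorov and Le Doussal [8] studied its Riccati matrix and the growth of the determinant of its solutions. Grabsch [9] obtained all its Lyapunov exponents for $\beta=2$. To our knowledge, the fluctuations of the individual exponents have not been found for general $N$, in that model or in the waveguide with arbitrary absorption.

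Here we solve this problem for the waveguide. Define

$$\nu=\frac2\beta-1,\qquad s=\frac{L}{(N+\nu)l},\qquad c=(N+\nu)|\gamma|>0,$$

and, for a polynomial $f$ of degree at most $2N-2$,

$$[f]_u=\int_{1/2-i\infty}^{1/2+i\infty}\frac{dp}{2\pi i}\,\frac{f(p)\,e^{-up}}{p^\nu(1-p^2)^N}.\tag{1.2}$$

This integral is elementary. It comes from the pole at $p=1$ if $u>0$, and from those at $p=-1,0$ if $u<0$. Let $\pi_n$ $(n=0,\dots,N-1)$ be the monic polynomials of degree $n$ with $[\pi_m\pi_n]_c=h_n\delta_{mn}$, and write $\tilde\pi_n(p)=\pi_n(-p)$.

We order the transmission eigenvalues as $\mathcal T_0\le\dots\le\mathcal T_{N-1}$. A prime denotes the same waveguide at a wavenumber shifted by $\delta k$, and $\Omega=(N+\nu)l\,\delta k$. We show that for $s\to\infty$ the logarithms are jointly Gaussian, with

$$-\langle\ln\mathcal T_n\rangle=s\,\bigl(2N+\nu-2n-1-c\,\partial_c\ln h_n\bigr)+O(1),\tag{1.3}$$

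$${\rm cov}(\ln\mathcal T_m,\ln\mathcal T'_n)=-2s\,(c\,\partial_c+\Omega\,\partial_\Omega)\,W_{mn}+O(\sqrt s),\tag{1.4}$$

$$W_{mn}=\int_0^\infty\!\frac{y\,dy}{y^2+\Omega^2}\left\{\frac{[\pi_m\pi_n]_{c+y}[\pi_m\pi_n]_{c-y}}{h_mh_n}-\delta_{mn}\theta(c-y)\right\}+\nu\!\int_c^\infty\!\frac{y\,dy}{y^2+\Omega^2}\,\frac{[\pi_m\tilde\pi_n]_y[\tilde\pi_m\pi_n]_y}{h_mh_n}.\tag{1.5}$$

Here $\theta$ is the step function, and $\partial_c$ also acts on the coefficients of the polynomials. Equations (1.4) and (1.5), which include the case $\Omega=0$, are our main result. The error terms refer to absorption. For amplification we prove convergence in distribution to the same Gaussian. Since $\mathcal T_{N-1}/N\le T\le\mathcal T_{N-1}$, the statistics of $\ln T$ is the case $m=n=N-1$.

Section II states the model and establishes the Gaussian limit. Section III solves the enlarged Fokker-Planck equation and reduces means and covariances to stationary averages, which are evaluated in Sec. IV. Section V gives explicit forms for the variance of $\ln T$, together with analytical checks.

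## II. FORMULATION OF THE SCATTERING PROBLEM

### A. Transfer matrix

A thin slice of the ensemble of Ref. [6] backscatters with probability $\delta L/l$, attenuates all modes equally, and mixes them by random unitary matrices. The mixing commutes with the attenuation and preserves the distribution of the backscattering amplitudes. It can therefore be moved to the end of the waveguide, where it does not affect the $\mathcal T_n$. For absorption, what remains is the Stratonovich equation

$$dX=(\circ\,dB+v\Sigma\,ds)\,X,\qquad dB=\begin{pmatrix}0&dZ\\dZ^\dagger&0\end{pmatrix},\qquad\Sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\tag{2.1}$$

with $X(0)=1$. The complex $N\times N$ Brownian motion $Z$ has

$$\langle dZ_{ab}\,d\bar Z_{a'b'}\rangle=(\delta_{aa'}\delta_{bb'}+\nu\,\delta_{ab'}\delta_{ba'})\,ds,\qquad\langle dZ_{ab}\,dZ_{a'b'}\rangle=0,$$

and is symmetric if $\beta=1$. The parameter $v$ satisfies $v+\bar v=c$. The wavenumber shift changes it by $i\Omega$.

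The transmission matrices $t,t'$ and reflection matrices $r,r'$ are given by

$$X=\begin{pmatrix}1&0\\r&1\end{pmatrix}\begin{pmatrix}t^{-1}&0\\0&t'\end{pmatrix}\begin{pmatrix}1&-r'\\0&1\end{pmatrix}.\tag{2.2}$$

Because $d(X^\dagger\Sigma X)=cX^\dagger X\,ds$, all four have norm at most 1, and the eigenvalues $\mathcal T_n$ of $tt^\dagger$ are at most $e^{-cs}$. We define

$$\Lambda_k=-\sum_{n<k}\ln\mathcal T_n,\qquad k=1,\dots,N.$$

By Eq. (2.2), $e^{\Lambda_k}$ equals the product of the $k$ largest eigenvalues of $X^\dagger X$ within a constant factor.

### B. Gaussian limit

We write $O_2(1)$ for a quantity whose mean square is bounded uniformly in $s$. Let $F$ be a $2N\times k$ matrix of rank $k$, independent of $X$, with $F^\dagger\Sigma F\ge0$. Then

$$\ln\det F^\dagger X^\dagger XF=\ln\det F^\dagger F+\Lambda_k+O_2(1),\tag{2.3}$$

with a bound that depends only on $N$.

The upper bound is immediate. For the lower bound, conjugate $X$ by $U={\rm diag}(U_1,U_2)$, with $U_1,U_2$ unitary and $U_2=\bar U_1$ if $\beta=1$. This changes neither the distribution of $X$ nor $\Lambda_k$. We may thus replace $F$ by $UF$, with $U$ uniformly distributed. The determinant becomes a non-negative polynomial $f(U)$ of fixed degree.

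The average of $f$ over the phases $U=e^{i\phi\Sigma}$ is a sum of non-negative terms, one of which contains only the upper block $F_+$ of $F$. Averaging that term over $U_1$, and using $F_+^\dagger F_+\ge\frac12F^\dagger F$, we find

$$\langle f\rangle_U\ge2^{-k}\binom Nk^{-1}e^{\Lambda_k}\det F^\dagger F.$$

By the Remez inequality, the probability that $f<\epsilon\langle f\rangle_U$ is at most a constant times a fixed power of $\epsilon$. This proves Eq. (2.3).

Now cut a waveguide in two, $X=X_2X_1$. Apply Eq. (2.3) to $X_2$ and $F=X_1\binom e0$, where the columns of $e$ are the $k$ directions most expanded by $t_1^{-1}$. Together with the submultiplicativity of norms, this gives

$$\Lambda_k=\Lambda_k^{(1)}+\Lambda_k^{(2)}+O_2(1).$$

Bisect repeatedly, down to $M$ pieces of length $s_0$. The errors made at one level of bisection are independent, so the total error has standard deviation $O(\sqrt M)$. The centered variable $\Lambda_k/\sqrt s$ is therefore within $O(s_0^{-1/2})$, in root mean square, of a normalized sum of independent identically distributed terms. The bound holds for each $k$ and $v$, and has three consequences:

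1. The variances are $O(s)$.
2. The $\Lambda_k$, at one or several values of $v$, obey a joint central limit theorem.
3. The covariances divided by $s$ converge with error $O(s^{-1/2})$, locally uniformly in the $v$'s. Their limits are thus continuous in $\Omega$.

### C. Amplification

The duality relation $S(\gamma)S^\dagger(-\gamma)=1$ between scattering matrices [4] shows that the inverse transmission matrix of the amplifying waveguide is $(t'-rt^{-1}r')^\dagger$. Its singular values lie between $|\det r\det r'|\,\mathcal T_n^{-1/2}-1$ and $\mathcal T_n^{-1/2}+1$. The reflection eigenvalues converge to a Laguerre ensemble [10], so $\ln|\det r\det r'|$ is bounded in probability. Since $\mathcal T_n\le e^{-cs}$, the two waveguides have the same Gaussian limit. From now on we consider absorption.

## III. FOKKER-PLANCK EQUATION

### A. Stationary solution

Let $J=-i\Sigma$ and $\kappa=\beta/2$. For $\beta=1$ there is a basis in which $J$ and $dB$ are real, and we then take the matrices $A,\Phi,G$ below to be real. For a fixed $d\times d$ matrix $A$, consider a $2N\times d$ matrix $\Phi$ and a positive definite matrix $G$ obeying

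$$d\Phi=\circ\,dB\,\Phi+J\Phi A\,ds,\qquad dG=\Phi^\dagger\Phi\,ds,\qquad\Phi^\dagger J\Phi=A^\dagger G-GA.\tag{3.1}$$

The last relation is preserved by the first two. These variables are familiar from the theory of Darboux transformations [11]. We define

$$\Gamma=\ln\det G,\qquad E=d\Gamma/ds={\rm Tr}\,M,\qquad M=\Phi G^{-1}\Phi^\dagger.$$

Let $B_a$ be the vector fields of the independent components of the noise, and $V$ the drift. They are divergence-free and conserve the constraint. A density $\varrho$ relative to $d\Phi\,dG\,\delta(\Phi^\dagger J\Phi-A^\dagger G+GA)$ therefore obeys

$$\partial_s\varrho=\tfrac12\sum_aB_a^2\varrho-V\varrho.\tag{3.2}$$

Put $\mu={\rm Tr}\,M_{12}M_{21}$, where the blocks refer to $\Sigma$. From $B_aE=2\,{\rm Tr}\,B_aM$ and the constraint we find

$$\sum_a(B_aE)^2=\frac{8\mu}\kappa,\qquad\sum_aB_a^2E=4(N+\nu)E,\qquad VE={\rm Tr}(M\Sigma)^2-{\rm Tr}\,M^2=-4\mu.$$

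Also $B_a\Gamma=0$ and $V\Gamma=E$. Substitution shows that

$$\varrho=\exp[-\kappa E-\beta(N+\nu)\Gamma]$$

is a stationary solution.

Write $G=C^\dagger C$ and $\Phi=\Psi C$, and rename $CAC^{-1}$ as $A$. The Jacobians cancel the power of $\det G$ and leave the Haar measure of $C$. Dividing out the matrices that commute with the original $A$, we obtain the stationary measure

$$d\Psi\,dA\;\delta(\Psi^\dagger J\Psi-A^\dagger+A)\,e^{-\kappa E},\qquad E={\rm Tr}\,\Psi^\dagger\Psi,\tag{3.3}$$

where $dA$ is the invariant measure on the conjugacy class. Thus $A$ has the form of the non-Hermitian Hamiltonian of chaotic scattering [12], conditioned on its spectrum.

### B. Means

We say that $A$ has type $(v,k)$ if it is diagonalizable with the $k$-fold eigenvalue $iv$, accompanied by its conjugate if $\beta=1$. We take $k\le N$, for which the measure (3.3) has a finite nonzero integral $\mathcal Z_k$.

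If the columns of $e$ are eigenvectors for $iv$, then $F=\Phi e$ solves Eq. (2.1). The constraint gives $F^\dagger\Sigma F=cG_F$, with $G_F=e^\dagger Ge$, and hence $cG_F\le F^\dagger F\le EG_F$. For $\beta=2$ we may take $G=G_F$. For $\beta=1$, in the eigenbasis of $A$,

$$(c/E)^{2k}(\det G_F)^2\le\det G\le(\det G_F)^2.$$

The first inequality follows from $\Phi^\dagger\Sigma\Phi=c\,{\rm diag}(G_F,-\bar G_F)$ and $\Phi^\dagger\Phi\le EG$. The second is Fischer's inequality.

In the stationary state we thus have $\kappa\Gamma=\ln\det F^\dagger F+O_2(1)$. Equation (2.3) then gives

$$\Lambda_k=\kappa\int_0^sE\,ds'+O_2(1),\qquad\langle\Lambda_k\rangle=-s\,\kappa\,\partial_\kappa\ln\mathcal Z_k+O(1).\tag{3.4}$$

The derivative acts on the exponent in Eq. (3.3) and is taken at $\kappa=\beta/2$. Grabsch [9] likewise obtains partial sums of exponents as logarithmic derivatives, using an auxiliary positive matrix.

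### C. Covariances

Let $A$ be the direct sum of matrices of types $(v,j)$ and $(w,k)$, with $\Omega={\rm Im}(v-w)\neq0$. Each summand defines a closed subsystem of Eq. (3.1), with its own $\Gamma_i$ and $E_i$. The quantity

$$g=\Gamma_1+\Gamma_2-\Gamma$$

measures the non-orthogonality of the two invariant subspaces of $A$.

A unitary (for $\beta=1$, orthogonal) rotation brings $A$ to the form $\begin{pmatrix}A_1&a\\0&A_2\end{pmatrix}$, with $dA=dA_1\,dA_2\,da$. In this form

$$g=\ln\det(1+b^\dagger b),\qquad bA_2-A_1b=a.\tag{3.5}$$

The constraint fixes $a=-\Psi_1^\dagger J\Psi_2$, and the measure (3.3) factorizes into a measure for $(\Psi_1,A_1)$ and one for $(\Psi_2,A_2)$. Hence $E-E_1={\rm Tr}\,\Psi_2^\dagger\Psi_2$ is independent of the present state of subsystem 1, and so of its future. This is analogous to the Burke property of stationary polymer models [13].

Since $E_2=dg/ds+(E-E_1)$, it follows that

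$$\int_0^{s'}ds''\,{\rm cov}\bigl(E_2(s''),E_1(s')\bigr)={\rm cov}(g,E_1)-{\rm cov}\bigl(g(0),E_1(s')\bigr).$$

We add the same relation with $1\leftrightarrow2$ and integrate over $s'$:

$${\rm cov}\Bigl(\int_0^sE_1,\int_0^sE_2\Bigr)=s\,{\rm cov}(g,E_1+E_2)-{\rm cov}\Bigl(g(0),\int_0^s(E_1+E_2)\Bigr).$$

The last term is $O(\sqrt s)$ by the Schwarz inequality. In the first term $E_1+E_2$ may be replaced by $E$, because the difference is $dg/ds$ and $\langle g\,dg/ds\rangle=0$.

Finally, ${\rm cov}(g,E)=-\partial_\kappa\langle g\rangle$. A change of $\kappa$ in Eq. (3.3) is equivalent to a rescaling of $A$, under which $g$ is invariant. We arrive at

$${\rm cov}\bigl(\Lambda_j(v),\Lambda_k(w)\bigr)=-s\,\mathcal D\,\langle\kappa g\rangle+O(\sqrt s),\tag{3.6}$$

where $\mathcal D=v\partial_v+\bar v\partial_{\bar v}+w\partial_w+\bar w\partial_{\bar w}$. No relaxation problem remains to be solved.

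## IV. LOCALIZATION LENGTHS AND THEIR FLUCTUATIONS

### A. Reduction to simple eigenvalues

Integration over $\Psi$ gives $A$ the weight $P(A^\dagger-A)$, where $P$ is the distribution of $\Psi^\dagger J\Psi$ for Gaussian $\Psi$.

We smooth $P$ temporarily by convolution with a narrow invariant Gaussian. The smoothing can be removed at the end, for two reasons. The diagonal blocks $A_i^\dagger-A_i$ are invertible, so their constraints are regular. And the final formulas contain at most $2N-2$ derivatives of $[1]_u$, which are continuous. After smoothing, $P$ and $Pg$ decay rapidly on matrices with spectrum near the prescribed one, since ${\rm Tr}\,A^\dagger A={\rm Re\,Tr}\,A^2+\frac12\|A^\dagger-A\|^2$.

For a function $f$ invariant under rotations, let $\mathcal Sf(v_1,v_2,\dots)$ be its integral over block upper triangular matrices with diagonal blocks of types $(v_i,1)$. Put $c_i=v_i+\bar v_i$. For $\beta=2$ a block is the number $iv_i$. For $\beta=1$ it is a real $2\times2$ matrix, with antisymmetric part $\frac12u_i\begin{pmatrix}0&1\\-1&0\end{pmatrix}$ and a symmetric traceless part of modulus $\frac12(u_i^2-c_i^2)^{1/2}$. One integrates over $u_i\ge c_i$ and over the phase of the symmetric part.

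We use three known facts, in which $x_a$ are the eigenvalues of $A$.

(i) By the Schur decomposition [14], $\mathcal Sf$ is proportional to $\prod_{a<b}|x_a-x_b|^\beta$ times the invariant integral over the class. It is therefore symmetric in the $v_i$.

(ii) For real matrices and $\Box=\sum_{ab}\partial^2/\partial A_{ab}\partial A_{ba}$, Harish-Chandra's radial formula [15] reads $\mathcal S(\Box f)=\sum_a\partial_{x_a}^2\mathcal Sf$.

(iii) By Harish-Chandra's limit formula [15], the integral of $f$ over the class of type $(v,k)$ is a constant times $\Delta(\partial_v)\Delta(\partial_{\bar v})\mathcal Sf$ at $v_1=\dots=v_k=v$. Here $\Delta(\partial_v)=\prod_{i<i'}(\partial_{v_i}-\partial_{v_{i'}})$, and the constant does not depend on $f$. For two multiple eigenvalues one applies one such operator for each.

Different diagonal blocks of $\Psi^\dagger J\Psi$ are independent. The single variable in each elementary block, $\psi^\dagger\Sigma\psi$ or $\psi_1^{\rm T}J\psi_2$, has characteristic function $(1+p^2)^{-N}$. With suitable normalization, therefore,

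$$\mathcal SP=\prod_i\varphi(c_i),\qquad\varphi(u)=[1]_u.$$

For $\beta=1$ the integral over $u_i$ supplies the factor $1/p$ in Eq. (1.2).

For any function $f(v,\bar v)$ one has, at coinciding arguments,

$$\Delta(\partial_v)\Delta(\partial_{\bar v})\prod_{i=1}^kf(v_i,\bar v_i)=k!\,\det\bigl(\partial_v^a\partial_{\bar v}^bf\bigr)_{a,b=0}^{k-1}.\tag{4.1}$$

For $f=\varphi(v+\bar v)$ this is the Hankel determinant $h_0\cdots h_{k-1}$. It is nonzero because $\mathcal Z_k>0$, so the polynomials $\pi_n$ exist.

At general $\kappa$, each factor $\varphi(c_i)$ becomes a constant times $\kappa^{1-2N-\nu}\varphi(2\kappa c_i/\beta)$. Hence

$$\mathcal Z_k\propto\kappa^{-k(2N+\nu-k)}\prod_{n<k}h_n(2\kappa c/\beta).$$

Together with Eq. (3.4) this proves Eq. (1.3).

To treat $g$, split the eigenvalues into $v_1,\dots,v_j$ and $w_1,\dots,w_k$. For a set $\mathcal J$ of blocks, let $\Gamma(\mathcal J)$ be the logarithm of the Gram determinant of their eigenvectors. Then $g$ is the telescoping sum

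$$g=\sum_{i,i'}\bigl\{\Gamma(\mathcal J\cup v_i)+\Gamma(\mathcal J\cup w_{i'})-\Gamma(\mathcal J)-\Gamma(\mathcal J\cup v_i\cup w_{i'})\bigr\},$$

where $\mathcal J=\{v_1,\dots,v_{i-1},w_1,\dots,w_{i'-1}\}$.

By (i), we may evaluate each term in a Schur form that starts with $\mathcal J,v_i,w_{i'}$. There the term is just the function (3.5) of two adjacent blocks, a form familiar from the theory of eigenvector overlaps [16]. Consequently $\mathcal S(P\kappa g)$ is obtained from $\mathcal SP$ by replacing one pair of factors $\varphi\varphi$ by $H(v_i,w_{i'})$ and summing over the pairs. Here $H=\mathcal S(P\kappa g)$ for $j=k=1$.

We now apply (iii) and the first variation of Eq. (4.1), and invert the Hankel matrices by means of the $\pi_n$. The result is

$$\langle\kappa g\rangle=\sum_{m<j}\sum_{n<k}I_{mn},\qquad I_{mn}=\frac{\pi_m(-\partial_v)\,\pi_m(-\partial_{\bar v})\,\pi_n(-\partial_w)\,\pi_n(-\partial_{\bar w})\,H}{h_mh_n}.\tag{4.2}$$

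In this formula $\pi_m,h_m$ belong to $c_1=v+\bar v$ and $\pi_n,h_n$ to $c_2=w+\bar w$. Their coefficients are not differentiated.

### B. Two eigenvalues

We show that

$$H=2\,{\rm Re}\int_0^\infty dy\;\varphi(c_1+y)\left[\frac{\varphi(c_2-y)}{v-w+y}+\nu\,\frac{\varphi(c_2+y)}{v+\bar w+y}\right].\tag{4.3}$$

**Without time-reversal symmetry.** The traceless part of $A^\dagger-A$ is a vector in three dimensions, with axial component $z=\frac12(c_1-c_2)$ and length $R=(z^2+|a|^2)^{1/2}$. A radial density in three dimensions is $-(2\pi R)^{-1}\partial_R$ of its marginal along an axis. With $y=R-z$ we therefore have

$$P\,d^2a\to-\partial_y[\varphi(c_1+y)\varphi(c_2-y)]\,dy,\qquad g=\ln\bigl|1+y/(v-w)\bigr|^2.$$

The integrand is odd in $R$, so the range $R>|z|$ may be replaced by $y>0$. A partial integration gives Eq. (4.3).

**With time-reversal symmetry.** The antisymmetric $4\times4$ matrix $A^{\rm T}-A$ consists of two vectors in three dimensions. Their axial components are $z_\pm=\frac12(u_1\pm u_2)$. Their transverse components $a_\pm$ together form $a$, and we call their lengths $R_\pm$.

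Let $P$ be any smooth invariant function, and $\Xi(u_1,u_2)$ its integral over $a$. Put $y_i=u_i-c_i$ and $y_\pm=R_\pm-z_\pm$. The same inversion, applied to each vector, gives for polynomial $f$

$$\mathcal S(Pf)=\int_{y\ge0}d^4y\;\bar f\;\partial_{y_+}\partial_{y_-}\Xi(c_1+y_1+y_++y_-,\;c_2+y_2+y_+-y_-).\tag{4.4}$$

Here $\bar f$ is the average over the phases of $a_\pm$ and of the two symmetric parts. It is a polynomial in the $y$'s, and even in $R_-$, which again allows the range $y_->0$.

We claim that $H$ is given by Eq. (4.4) with $\bar f$ replaced by

$$g_*=\ln\Bigl|1+\frac{y_-}{v-w}\Bigr|^2+\ln\Bigl|1+\frac{y_+}{v+\bar w}\Bigr|^2.\tag{4.5}$$

For $\Xi=\varphi'(u_1)\varphi'(u_2)$, partial integrations then give Eq. (4.3). The proof of the claim has three steps.

*Step 1: a differential equation.* Since $g$ depends only on the eigenvectors, its gradient with respect to the form ${\rm Tr}\,AA'$ is tangent to the conjugacy classes. Partial integration gives $\mathcal S(\nabla P\cdot\nabla g)=-\mathcal S(P\Box g)$, so that

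$$\mathcal S\bigl(\Box(Pg)\bigr)=\mathcal S(g\Box P)-\mathcal S(P\Box g).$$

To find $\Box g$, write $g=\ln\det e_1^{\rm T}e_1+\ln\det e_2^{\rm T}e_2-2\ln\det(e_1,e_2)$, where $e_1$ and $e_2$ contain the two groups of eigenvectors. In the eigenbasis, add $\epsilon$ and $\epsilon'$ to the elements $ab$ and $ba$ of $A$. This affects $g$ only if $a$ and $b$ belong to different groups.

To second order, eigenvector $a$ acquires an admixture $\epsilon'/(x_a-x_b)$ of eigenvector $b$, and $b$ an admixture $\epsilon/(x_b-x_a)$ of $a$. Each of the first two terms of $g$ thus depends on only one of $\epsilon,\epsilon'$, while $\det(e_1,e_2)$ is multiplied by $1+\epsilon\epsilon'/(x_a-x_b)^2$. Hence

$$\Box(\kappa g)=2\sum_\zeta\zeta^{-2},\qquad\zeta\in\{v-w,\ \bar v-\bar w,\ v+\bar w,\ \bar v+w\}.$$

On the marginal $\Xi$, the operator $\Box$ acts as $-2(\partial_{u_1}^2+\partial_{u_2}^2)$. With $\mathcal D_2=\partial_v^2+\partial_{\bar v}^2+\partial_w^2+\partial_{\bar w}^2$, fact (ii) gives

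$$\mathcal D_2H[\Xi]-2H[(\partial_{u_1}^2+\partial_{u_2}^2)\Xi]=2\,\mathcal SP\sum_\zeta\zeta^{-2}.\tag{4.6}$$

This is a linearized Calogero equation. A related partial integration leads to Calogero equations for non-Hermitian eigenvalue densities [17].

*Step 2: exponential test functions.* Take $\Xi$ with compact support and expand in powers of $1/\Omega$. The series converges for large $|\Omega|$. The coefficients of $g$ are polynomials, so Eq. (4.4) applies to them.

Each order of Eq. (4.6) states that a certain distribution annihilates $\Xi$. That distribution is supported in the cone $u_1\ge c_1$, $u_1+u_2\ge c_1+c_2$, and is a finite sum of terms homogeneous about the vertex $(c_1,c_2)$.

Invariance of $P$ requires only that $\Xi$ be symmetric under sign changes and exchange of its arguments. For $c_1>c_2$ the other images of the vertex lie outside the cone, so $\Xi$ is arbitrary near the vertex. Each homogeneous term must therefore vanish. We may then insert $\Xi=e^{-pu_1-qu_2}$, with $p>q>0$, in each order.

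*Step 3: uniqueness.* For this $\Xi$, Eq. (4.4) is an average over independent exponential variables $y_1,y_2,y_\pm$ with rates $p,q,p\pm q$. The formal series $\eta=H/\mathcal SP$ obeys

$$\mathcal D_2\eta-2\bigl[p(\partial_v+\partial_{\bar v})+q(\partial_w+\partial_{\bar w})\bigr]\eta=2\sum_\zeta\zeta^{-2}.\tag{4.7}$$

Let $\eta_m$ be the average of the Taylor term of $\kappa\bar g$ of degree $m$ in the $y$'s. It is homogeneous of degree $-m$ in $(p,q)$, and $\eta_0=0$. It is also rational and homogeneous of degree $-m$ in $(v,\bar v,w,\bar w)$. Only the $\zeta$'s occur in its denominator, because the determinant of the linear equation (3.5) for $b$ is their product.

Hence $\eta_m\to0$ along the ray $(v,w)+\tau(p,q)$ as $\tau\to\infty$. Equation (4.7) gives the derivative of $\eta_{m+1}$ along this ray in terms of $\eta_m$, and so determines every $\eta_m$.

The average of $g_*$ has the same properties. It is the sum of the four terms $\chi(\zeta)=\int_0^\infty e^{-\lambda y}(\zeta+y)^{-1}dy$, with $\lambda=p-q$ for the first two $\zeta$'s and $\lambda=p+q$ for the others. Since $\chi''-\lambda\chi'=\zeta^{-2}$, it solves Eq. (4.7).

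The kernels of $\kappa\bar g$ and $g_*$ in Eq. (4.4) thus have the same Laplace transform in each order of $1/\Omega$. These transforms are polynomial in $c_1,c_2$, so the restriction $c_1>c_2$ can be dropped. For compactly supported $\Xi$ the two integrals therefore agree at large $|\Omega|$, and by analyticity for all $\Omega\ne0$. Approximation extends the equality to rapidly decaying $\Xi$, which proves the claim.

### C. Covariance matrix

We insert Eq. (4.3) into Eq. (4.2). In the term with denominator $v-w+y$, the derivatives $\partial_{\bar v}$ and $\partial_{\bar w}$ act only on the two factors $\varphi$. They produce $[\pi_m]_{c_1+y}[\pi_n]_{c_2-y}$. By orthogonality, these factors have zeros of order $m$ and $n$ at $y=0$.

A partial integration turns $\partial_v$ into a derivative of the second factor, and $\partial_w$ into a derivative of the first. The boundary terms contain fewer than $m+n$ derivatives, so they all vanish.

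In the term with denominator $v+\bar w+y$, the derivatives $\partial_{\bar v}$ and $\partial_w$ act directly. The other two are transferred in the same way, with a change of sign. Thus

$$I_{mn}=\frac{2}{h_mh_n}\,{\rm Re}\int_0^\infty dy\left\{\frac{[\pi_m\pi_n]_{c_1+y}[\pi_m\pi_n]_{c_2-y}}{v-w+y}+\nu\,\frac{[\pi_m\tilde\pi_n]_{c_1+y}[\tilde\pi_m\pi_n]_{c_2+y}}{v+\bar w+y}\right\}.\tag{4.8}$$

For $c_1=c_2=c$ this equals $2W_{mn}+\delta_{mn}\ln(1+c^2/\Omega^2)$. The logarithm is annihilated by $\mathcal D=c\,\partial_c+\Omega\,\partial_\Omega$. Taking differences of Eq. (3.6) in $j$ and $k$, we obtain Eq. (1.4) for $\Omega\ne0$.

The curly bracket in Eq. (1.5) and its $c$-derivative are $O(y)$ at small $y$, so $\mathcal DW_{mn}$ is continuous at $\Omega=0$. The covariance per unit length is continuous as well (Sec. II B). This completes the derivation of Eq. (1.4).

## V. VARIANCE OF THE LOG-TRANSMITTANCE

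We set $\Omega=0$. The integrands in Eq. (1.5) are then polynomials times exponentials, divided by $y$. Every $W_{mn}$ is therefore a linear combination of $1$, $\mathcal E(c)$, and $\mathcal E(2c)$ with coefficients rational in $c$, where $\mathcal E(x)=-e^x\,{\rm Ei}(-x)$. With $W=W_{N-1,N-1}$, the variance per unit length is given by

$${\rm var}\ln T\simeq-2s\,c\,\partial_cW.$$

### A. One and two modes

For $N=1$ we find $W=\mathcal E(2c)$ if $\beta=2$ and $W=2\mathcal E(c)$ if $\beta=1$. Both give

$${\rm var}\ln T\simeq\bigl[2+4|\gamma|e^{2|\gamma|}{\rm Ei}(-2|\gamma|)\bigr]L/l,$$

which is the known single-mode result [3,6].

For $N=2$ and $\beta=1$ we have $c=3|\gamma|$ and $\pi_1=p-(c+1)/(c+2)$. Then

$$\frac{3l}{\xi}=2+c+\frac c{c+2},\qquad W=\frac{4(c+1)^2-\frac12c^2+(3c+4)^2\mathcal E(2c)}{(c+2)^2}-\frac{4(c+1)^2}{c+2}\,\mathcal E(c).\tag{5.1}$$

For $c\to0$ this gives ${\rm var}\ln T=2L/\xi$, as it should. For $c\gg1$ it gives ${\rm var}\ln T\simeq5s/c$.

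There is an independent test at arbitrary $c$. By Eq. (2.1), $\ln\det t$ has constant drift and noise $-{\rm Tr}(r\,dZ)$. The sum of all elements of the covariance matrix must therefore grow as $2(1+\nu)\langle{\rm Tr}\,rr^\dagger\rangle s$. For $N=2$ and $\beta=1$, Eq. (1.5) gives

$$\sum_{mn}W_{mn}=4\int_0^\infty\frac{ye^{-y}+e^{-2y}}{c+y}\,dy,$$

$$-2c\,\partial_c\sum_{mn}W_{mn}=8-8c\int_0^\infty\frac{(y-1+2e^{-y})\,e^{-y}}{c+y}\,dy.$$

The last expression is exactly $4\langle{\rm Tr}\,rr^\dagger\rangle$ in the Laguerre ensemble of Ref. [10].

### B. Multi-mode waveguide

The polynomial $\pi_{N-1}$ can be found for any $N$. Define

$$f_N(p)=p^\nu\Bigl(\frac{p+1}{p-1}\Bigr)^N,\qquad Q(c)=\oint\frac{dp}{2\pi i}\,e^{cp}f_N(p),$$

where the contour is a large circle. Split $e^{cp}f_N=\mathcal R+\mathcal U$ into its principal part $\mathcal R$ at $p=1$ and an entire function $\mathcal U$. Then

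$$\pi_{N-1}=(p-1)^N\mathcal R(p)/Q(c),\qquad h_{N-1}=(-1)^{N+1}/Q(c).$$

Indeed, the product of this polynomial and the weight in Eq. (1.2) at $u=c$ has principal part $(1-p)^{-N}/Q(c)$ at $p=1$. Evaluating the residues in Eqs. (1.3) and (1.5), we find

$$\frac{(N+\nu)l}{\xi}=1+\nu+c\,\frac{Q'(c)}{Q(c)},\tag{5.2}$$

$$W=\int_0^c\frac{dy}y\left[\frac{Q(c+y)Q(c-y)}{Q(c)^2}-1\right]+\int_0^\infty dy\,\frac{\nu M_2(y)^2-Q(-y)M_1(y)}{(c+y)\,Q(c)^2},\tag{5.3}$$

$$M_1(y)=\oint\frac{dp}{2\pi i}\,e^{yp}\,\frac{\mathcal U(p)^2}{f_N(p)},\qquad M_2(y)=\oint\frac{dp}{2\pi i}\,e^{-yp}\,\frac{f_N(p)\,\mathcal U(-p)}{p}.$$

These formulas are exact for all $N$ and $\gamma$.

For $N\to\infty$ at fixed $z=2N^2|\gamma|$, the rescaling $p\to2Np$ replaces $f_N$ by $p^\nu e^{1/p}$ and $c$ by $z$. The function $Q$ becomes $z^{-(1+\nu)/2}I_{1+\nu}(2\sqrt z)$, with $I_\nu$ a modified Bessel function. Hence

$$\frac{Nl}\xi=\sqrt z\;\frac{I_\nu(2\sqrt z)}{I_{1+\nu}(2\sqrt z)}.\tag{5.4}$$

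This replaces the value $1+\nu+\sqrt z$ given by the interpolation (1.1). Weak absorption changes $1/\xi$ linearly in $|\gamma|$, rather than as a square root.

The same replacement in Eq. (5.3) gives the thick-wire variance as a function of $z$. Here we take the limit under the $y$-integral without uniform estimates; none of the finite-$N$ results depends on this step. At leading order for $z\gg1$, the ratio of $Q$'s in the first integral is $\exp(-y^2/2z^{3/2})$. That integral gives $W\simeq-\frac14\ln z$, or ${\rm var}\ln T\simeq L/2Nl$ for both values of $\beta$. In the same regime Eq. (5.4) gives $Nl/\xi\simeq\sqrt z+(1+2\nu)/4$. A log-normal distribution with these parameters has $\ln\langle T\rangle\simeq-(\sqrt z+\nu/2)L/Nl$, in agreement with Brouwer's result [7].

To summarize, the coupling to eigenvectors found in Ref. [6] does not prevent an exact solution for long waveguides. Once the Gram matrix is included, the stationary state is explicit, and the covariance of the logarithms of the transmission eigenvalues is the scaling derivative of a mean eigenvector overlap. This determines the limiting log-normal distribution of the isotropic model for every $N$ and $\gamma$. The higher cumulants, and the distribution at finite length, are not determined here.

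## REFERENCES

[1] O. N. Dorokhov, JETP Lett. **36**, 318 (1982); P. A. Mello, P. Pereyra, and N. Kumar, Ann. Phys. (N.Y.) **181**, 290 (1988).

[2] C. W. J. Beenakker, Rev. Mod. Phys. **69**, 731 (1997).

[3] R. Rammal and B. Doucot, J. Phys. (Paris) **48**, 509 (1987); V. Freilikher, M. Pustilnik, and I. Yurkevich, Phys. Rev. Lett. **73**, 810 (1994).

[4] J. C. J. Paasschens, T. Sh. Misirpashaev, and C. W. J. Beenakker, Phys. Rev. B **54**, 11887 (1996).

[5] L. I. Deych, A. Yamilov, and A. A. Lisyansky, arXiv:cond-mat/0101296.

[6] T. Sh. Misirpashaev, J. C. J. Paasschens, and C. W. J. Beenakker, Physica A **236**, 189 (1997); arXiv:cond-mat/9607118.

[7] P. W. Brouwer, Phys. Rev. B **57**, 10526 (1998).

[8] Y. V. Fyodorov and P. Le Doussal, arXiv:2610.27154; see also Y. V. Fyodorov, arXiv:2611.21067.

[9] A. Grabsch, arXiv:2611.34455.

[10] C. W. J. Beenakker, J. C. J. Paasschens, and P. W. Brouwer, Phys. Rev. Lett. **76**, 1368 (1996).

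[11] A. L. Sakhnovich, Inverse Problems **10**, 699 (1994).

[12] Y. V. Fyodorov and H.-J. Sommers, J. Math. Phys. **38**, 1918 (1997).

[13] N. O'Connell and M. Yor, Stochastic Process. Appl. **96**, 285 (2001).

[14] For real matrices see A. Edelman, J. Multivariate Anal. **60**, 203 (1997).

[15] Harish-Chandra, Amer. J. Math. **79**, 87, 193, 653, and 733 (1957); V. S. Varadarajan, *Harmonic Analysis on Real Reductive Groups*, Lecture Notes in Mathematics 576 (Springer, 1977), Part I. The limit formula is applied to the centralizer, which is a product of complex general linear groups for both values of $\beta$.

[16] J. T. Chalker and B. Mehlig, Phys. Rev. Lett. **81**, 3367 (1998).

[17] Z. Xiao, Z. Chen, and S. Ryu, arXiv:2609.00164.
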